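\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\be}{\mathbf e}
\newcommand{\sh}{^{\sharp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Homogeneous noncommutative domains, quivers and ternary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

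\begin{abstract}
We classify the bounded noncommutative domains in finitely many variables whose matrix levels are homogeneous. Each is freely biholomorphic to a matrix convex Siegel domain built from a unique finite acyclic quiver with two marked sinks. We also show that a bounded noncommutative domain over any Banach space whose levels are symmetric is freely biholomorphic to the unit ball of a ternary ring of operators.
\end{abstract}
\maketitle

\begin{center}{\bf Introduction}\end{center}

A noncommutative domain is a sequence of domains $\Omega_n\subset M_n(E)$ which is compatible with direct sums and unitary conjugation. Two of them are regarded as the same if they are related by biholomorphic maps which preserve intertwining relations. The first examples are the open unit balls of the matrix spaces over an operator space. Neal and Russo \cite{NR} proved that all these balls are bounded symmetric domains exactly when the operator space is completely isometric to a {\it ternary ring of operators} (TRO), that is, a closed subspace of $B(H)$ stable under $xy^*z$. For a ball, symmetry is equivalent to {\it homogeneity}, the transitivity of the group of biholomorphic automorphisms. One is thus led to ask for all noncommutative domains with homogeneous levels, when no norm, convexity or circular symmetry is given in advance. We answer this question in finitely many variables (Theorem~\ref{main}), and its symmetric version over every Banach space (Theorem~\ref{sym}).

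The classical question goes back to \'E.~Cartan \cite{Car}, who found that bounded homogeneous domains of dimension at most three are symmetric and asked whether this is always so. Piatetski-Shapiro gave counterexamples in dimension four, and continuous families of them in dimension seven \cite{PS}. Vinberg, Gindikin and Piatetski-Shapiro \cite{VGP} then showed that every bounded homogeneous domain is biholomorphic to a Siegel domain. In infinite dimensions the basic result is Kaup's theorem \cite{Kaup} that a bounded symmetric domain is biholomorphic to the ball of a JB*-triple.

In the noncommutative theory, automorphisms have been determined for the row ball \cite{Pop}, matrix balls \cite{MT} and spectraballs \cite{HKMV}. Biholomorphic maps have been studied between free spectrahedra, which are the solution sets of linear matrix inequalities \cite{AHKM}, and between subvarieties of operator balls \cite{SS}. Much of this work is motivated by the problem of making a domain convex by a free change of variables, see \cite{DHKMV}. In all these results a linear or convex model is part of the data. We know of no earlier result which produces the model from homogeneity.

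Our models come from graphs. Let $Q$ be a finite quiver without oriented cycles, with two marked sinks $+$ and $-$. Its paths act as partial isometries on a finite dimensional Fock space. Let $X_Q^{\pm}$ be the span of the paths ending at $\pm$, and let $S_Q$ be the span of the remaining paths and their adjoints. Put
\[
D^Q_n=\{(z,v,w)\in M_n(S_Q\oplus X_Q^-\oplus (X_Q^+)^*):\ z+z^*>vv^*+w^*w\}.
\]
Theorem~\ref{main} says that $Q\mapsto D^Q$ is a bijection between the isomorphism classes of such quivers and those of homogeneous noncommutative domains in finitely many variables. No compatibility between the automorphism groups of different levels is assumed.

In particular, every such domain can be made into a free spectrahedron by a change of variables. The classical moduli disappear: there are only finitely many domains in each dimension (Corollary~\ref{count}). The analogue of Cartan's question has a negative answer, starting in dimension three (Corollary~\ref{cartan}). We also classify the finite dimensional operator systems with homogeneous matrix cones (Corollary~\ref{cones}). This is a noncommutative counterpart of Vinberg's theory of homogeneous cones \cite{Vin63}.

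The main point of the proof is that compatibility with direct sums turns the bracket of complete vector fields into the commutator of an associative product. The way this product is read off follows the coordinatization of root graded Lie algebras \cite{BM}, and the vector fields involved are analytic analogues of the double derivations of \cite{VdB}. Piatetski-Shapiro's structure theory, applied at the first level only, puts the algebra in triangular form. A wandering subspace argument of Beurling type then produces the quiver. The path algebras which appear are tensor algebras in the sense of \cite{MS}, and their property $LL^*\subset L+L^*$ is, up to adjoints, the semi-Dirichlet property of \cite{DK}.

Section~\ref{s1} collects the classical results that we use and constructs the domains $D^Q$. The associative product is obtained in section~\ref{s2}, and the quiver in section~\ref{s3}. Section~\ref{s4} proves the two theorems and their corollaries.

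\section{Preliminaries}\label{s1}

Let $E$ be a complex Banach space. Except in Lemma~\ref{free} and Theorem~\ref{sym}, $E=\C^g$ with $g\ge1$. We write $\be_{ij}$ for the matrix units, and identify $p\in E$ with the matrices $1_n\otimes p$.

\begin{defn}
A {\bf noncommutative (nc) domain} over $E$ is a sequence of nonempty connected open sets $\Omega_n\subset M_n(E)$, each biholomorphic to a bounded domain and invariant under conjugation by $U(n)$, such that $x\oplus y\in\Omega_{n+m}$ if and only if $x\in\Omega_n$ and $y\in\Omega_m$.

A sequence of maps is {\bf equivariant} if it commutes with unitary conjugations and with direct sums. An {\bf isomorphism} of nc domains is a sequence $\psi$ of biholomorphic maps such that, for rectangular scalar matrices $\alpha$, $x\alpha=\alpha y$ if and only if $\psi(x)\alpha=\alpha\psi(y)$.
\end{defn}

Isomorphisms are equivariant. The following converse uses a standard device, see \cite{HKM}.

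\begin{lem}\label{free}
Let $\psi_n:D_n\to\Omega_n$ be an equivariant sequence of biholomorphic maps between nc domains. If every $D_n$ is convex, then $\psi$ is an isomorphism.
\end{lem}
\begin{proof}
Let $x$ and $s^{-1}xs$ lie in $D_n$. We claim that $\psi(s^{-1}xs)=s^{-1}\psi(x)s$. By polar decomposition we may take $s$ positive. The function $s^{-\zeta}xs^{\zeta}$ is bounded on the strip $0\le\operatorname{Re}\zeta\le1$, and its boundary values are unitary conjugates of $x$ and $s^{-1}xs$. By the Phragm\'en--Lindel\"of principle all its values lie in the convex hull of these conjugates, hence in $D_n$. The identity $\psi(s^{-\zeta}xs^\zeta)=s^{-\zeta}\psi(x)s^\zeta$ holds for imaginary $\zeta$, and therefore for $\zeta=1$.

Given $x,y,\alpha$, put $s=\left[\begin{smallmatrix}1&t\alpha\\0&1\end{smallmatrix}\right]$, with $t\ne0$ so small that $s^{-1}(x\oplus y)s\in D_{n+m}$. By the claim and injectivity, $s$ commutes with $x\oplus y$ if and only if it commutes with $\psi(x)\oplus\psi(y)$.
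\end{proof}

A $k$-linear map $m:V^k\to W$ extends to matrices of compatible sizes by the rule $m(x^1,\dots,x^k)_{ij}=\sum m(x^1_{ij_1},\dots,x^k_{j_{k-1}j})$.

\begin{lem}[{\cite[Chapters 4 and 6]{KVV}}]\label{words}
Let $V,W$ be complex vector spaces. An equivariant sequence of homogeneous polynomials $P_n:M_n(V)\to M_n(W)$ of degree $k\geq1$ has the form $P_n(x)=m(x,\dots,x)$ for a unique $k$-linear map $m$.
\end{lem}

The cited result applies because a polynomial identity valid on $U(n)$ holds on $GL_n$. One recovers $m(v_1,\dots,v_k)$ as the corner entry of $P_{k+1}(\sum\be_{i,i+1}\otimes v_i)$. Applying the lemma to each term of a Taylor series gives its {\bf word expansion}.

Let $D\subset\C^N$ be biholomorphic to a bounded domain. Let $\aut(D)$ be the real Lie algebra of complete holomorphic vector fields on $D$, with bracket $[Y,Z]=(dY)Z-(dZ)Y$. The first two facts below are due to H.~Cartan, see \cite[Chapter 5]{Kob}. The third follows from \cite{VGP} and the conjugacy of maximal compact subgroups.

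\begin{itemize}
\item[(C1)] The automorphism group of $D$ is a Lie group with Lie algebra $\aut(D)$. It acts properly and preserves the Bergman metric, so a subgroup with an open orbit is transitive. We have $\aut(D)\cap i\aut(D)=0$, and an element of $\aut(D)$ is determined by its $1$-jet at a point.
\item[(C2)] $\aut(D\times D')=\aut(D)\oplus\aut(D')$.
\item[(C3)] If $D$ is homogeneous, it is contractible, and every compact connected group of automorphisms has a fixed point.
\end{itemize}

We also need the structure theorem for normal $j$-algebras.

\begin{thm}[Piatetski-Shapiro {\cite[Chapter 2]{PS}}, see also {\cite[\S4]{RV}}]\label{ps}
Let $\ft$ be a solvable real Lie algebra in which every $\ad Y$ has real eigenvalues. Let $\ft\to\aut(D)$ be a homomorphism such that evaluation at $o\in D$ is a bijection of $\ft$ onto the tangent space. Transfer to $\ft$ the complex structure $j$ and the Bergman inner product at $o$. Then $\fa=[\ft,\ft]^\perp$ is abelian and acts diagonalizably, and $\fa^*$ has a basis $\gamma_1,\dots,\gamma_r$ with the following properties.
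\begin{itemize}
\item[(a)] The weights of $\fa$ on $[\ft,\ft]$ are among $2\gamma_k$, $\gamma_k$ and $\gamma_k\pm\gamma_l$ $(k<l)$. Each $2\gamma_k$ has multiplicity one.
\item[(b)] Let $h\in\fa$ satisfy $\gamma_k(h)=1$ for all $k$, and let $\ft^m$ be the $m$-eigenspace of $\ad h$. Then $j\ft^0=\ft^2$ and $j\ft^1=\ft^1$. There is $U=\sum U_k$, with $U_k\neq0$ of weight $2\gamma_k$, such that $jY=-[Y,U]$ for $Y\in\ft^0$.
\item[(c)] $C=\exp(\ad\ft^0)U$ is an open convex cone in $\ft^2$ whose closure contains no line, and $[jY,Y]\in\overline C\setminus\{0\}$ for $0\ne Y\in\ft^1$.
\end{itemize}
\end{thm}

We now construct the models.

\begin{defn}
A {\bf marked quiver} $Q$ is a finite directed graph without oriented cycles, with two distinguished vertices $+$ and $-$ at which no arrow starts. Multiple arrows are allowed. The other vertices $1,\dots,r$ $(r\ge1)$ are called {\bf inner}. Isomorphisms must fix $+$ and $-$. A {\bf path} starts at an inner vertex and may have length zero. Paths are composed from left to right.
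\end{defn}

Let $H$ have an orthonormal basis $(\xi_\lambda)$ indexed by the paths. Write $H=H_0\oplus H_+\oplus H_-$, according as $\lambda$ ends at an inner vertex, at $+$ or at $-$. Define $T_\mu$ by $T_\mu^*\xi_\lambda=\xi_{\lambda\mu}$, where this is $0$ if the paths cannot be composed. Then $T_\mu T_\nu=T_{\mu\nu}$ and
\begin{equation}\label{ck}
T_\mu T_\nu^*=\begin{cases}T_\lambda&\text{if }\mu=\lambda\nu,\\ T_\lambda^*&\text{if }\nu=\lambda\mu,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $L_Q\subset B(H_0)$ and $X_Q^\pm\subset B(H_\pm,H_0)$ be spanned by the $T_\mu$ with $\mu$ ending at an inner vertex, respectively at $\pm$. Put $S_Q=L_Q+L_Q^*$. By (\ref{ck}), $S_Q$ contains $L_QS_Q$, $S_QL_Q^*$ and $X_Q^\pm(X_Q^\pm)^*$. The sets $D^Q_n$ of the introduction lie over $E_Q=S_Q\oplus X_Q^-\oplus(X_Q^+)^*$, and
\begin{equation}\label{dim}
\dim E_Q=r+2P+P_++P_-.
\end{equation}
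Here $P$ counts the paths of positive length ending at an inner vertex, and $P_\pm$ those ending at $\pm$.

Let $\cB_Q$ be the algebra of operators on $H_0\oplus H_+\oplus H_-\oplus H_0$ of the form
\[
b=\begin{bmatrix}a&x_+&x_-&s\\0&\lambda&0&y_+^*\\0&0&\lambda&y_-^*\\0&0&0&c^*\end{bmatrix}
\qquad(a,c\in L_Q,\ \ x_\pm,y_\pm\in X_Q^\pm,\ \ s\in S_Q,\ \ \lambda\in\C).
\]
It is stable under the involution
\[
b\sh=Gb^*G,\qquad G=\begin{bmatrix}0&0&0&1\\0&1&0&0\\0&0&-1&0\\1&0&0&0\end{bmatrix}.
\]
Let $\cP_Q\subset\cB_Q$ be defined by $s=a-c^*$, $x_-=0$, $y_+=0$. For any algebra $\cB$ with involution $\sharp$, we write $\fu(\cB)=\{b:b\sh=-b\}$ for its skew elements.

\begin{prop}\label{model}
{\rm(a)} $D^Q$ is an nc domain with convex levels. It is isomorphic to an nc domain consisting of tuples of contractions.

{\rm(b)} The invertible elements of $M_n(\cB_Q)$ act on $M_n(E_Q)$ by affine maps, compatibly with direct sums, and scalar matrices act by conjugation. The $\sharp$-unitary elements preserve $D_n^Q$ and act transitively on it. The vector field of $b\in M_n(\cB_Q)$ vanishes at $(1,0,0)$ if and only if $b\in M_n(\cP_Q)$.
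\end{prop}
\begin{proof}
(a) By Schur complements, $D_n^Q$ is defined by the linear matrix inequality
\begin{equation}\label{lmi}
\begin{bmatrix}z+z^*&v&w^*\\v^*&1&0\\w&0&1\end{bmatrix}>0.
\end{equation}
Choose faithful states $\varphi_j$ of $B(H_0)$ which restrict to a basis of the dual of $S_Q$, and put $z_j=(\mathrm{id}\otimes\varphi_j)(z)$. Then $z_j+z_j^*>0$. In suitable linear coordinates on the other two summands, $z_1+z_1^*>\sum v_kv_k^*+\sum w_k^*w_k$. Hence the matrices $(1+z_j)^{-1}$, $(1+z_1)^{-1}v_k$ and $w_k(1+z_1)^{-1}$ are contractions. They define a free birational map, which is an isomorphism onto its image.

(b) Identify $(z,v,w)$ with the subspace of all vectors $(v\eta-z\xi,\,w\xi,\,\eta,\,\xi)$. The form given by $G$ is negative definite on this subspace exactly when $(z,v,w)\in D^Q_n$. An invertible $b$ carries it to the subspace belonging to
\[
v'=(av+x_-)\lambda^{-1},\quad w'=(\lambda w+y_+^*)(c^*)^{-1},\quad z'=(az-x_+w-s+v'y_-^*)(c^*)^{-1},
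\]
and $(z',v',w')\in M_n(E_Q)$. So the vector field of $b$ has the value $(a-c^*-s,\,x_-,\,y_+^*)$ at $(1,0,0)$. For skew $b$ this is $(a+a^*-s,\,x_-,\,-x_+^*)$ with $s^*=-s$, and these values fill $M_n(E_Q)$. Transitivity follows from (C1).
\end{proof}

\section{An associative product of vector fields}\label{s2}

In this section $\Omega$ is an nc domain over $E=\C^g$. Put $\fg_n=\aut(\Omega_n)$ and $\fh_n=\fg_n\oplus i\fg_n$, and let $\sigma$ be the conjugation of $\fh_n$ with respect to $\fg_n$. Translation by a point of $E$ is an isomorphism, so any point of $\Omega_1$ may be taken as the origin.

\begin{lem}\label{split}
Let $Z\in\fh_{n+m}$ be invariant under conjugation by $1_n\oplus(-1_m)$. Then $Z(x\oplus y)=Z'(x)\oplus Z''(y)$ with $Z'\in\fh_n$ and $Z''\in\fh_m$. Moreover $(\sigma Z)'=\sigma Z'$ and $(\sigma Z)''=\sigma Z''$.
\end{lem}
\begin{proof}
We may assume $Z\in\fg_{n+m}$. Its flow preserves the fixed set of the conjugation, which is $\Omega_n\times\Omega_m$. Apply (C2).
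\end{proof}

\begin{defn}
Let $\cA(\Omega)$ be the space of sequences $a$ of linear maps $M_n\to\fh_n$, $\alpha\mapsto a(\alpha)$, such that the value $a(\alpha;x)$ of the field $a(\alpha)$ at $x$ is an equivariant function of the pair $(\alpha,x)$. Put
\[
a\sh(\alpha)=-\sigma(a(\alpha^*)),\qquad 1(\alpha;x)=\alpha x-x\alpha .
\]
\end{defn}

Clearly $1=1\sh\in\cA(\Omega)$. By Lemma~\ref{split}, $a\sh\in\cA(\Omega)$ whenever $a\in\cA(\Omega)$.

\begin{prop}\label{alg}
There is a unique bilinear product on $\cA(\Omega)$ such that
\begin{equation}\label{br}
[a(\alpha),b(\beta)]=(ab)(\alpha\beta)-(ba)(\beta\alpha)
\end{equation}
at every level. It is associative, with unit $1$ and involution $\sharp$. Thus $\alpha\otimes a\mapsto a(\alpha)$ is a Lie homomorphism $M_n(\cA(\Omega))\to\fh_n$, and it sends skew elements into $\fg_n$.
\end{prop}
\begin{proof}
Let $0\in\Omega_1$. The value of $[a(\alpha),b(\beta)]$ at $x$ is equivariant in $(\alpha,\beta,x)$, and linear in each of $\alpha$ and $\beta$. Writing $x^{[p]}$ for $p$ copies of $x$, its word expansion is the formal series
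\begin{equation}\label{two}
\sum m_{pqs}(x^{[p]},\alpha,x^{[q]},\beta,x^{[s]})+\sum m'_{pqs}(x^{[p]},\beta,x^{[q]},\alpha,x^{[s]}).
\end{equation}
At level $n+m$ take $\alpha=\left[\begin{smallmatrix}0&\alpha'\\0&0\end{smallmatrix}\right]$ and $\beta=\left[\begin{smallmatrix}0&0\\\beta'&0\end{smallmatrix}\right]$. Both change sign under conjugation by $1_n\oplus(-1_m)$, so Lemma~\ref{split} applies to the bracket $Z$. The upper left block of $Z(x\oplus y)$ has the expansion
\[
\sum m_{pqs}(x^{[p]},\alpha',y^{[q]},\beta',x^{[s]}),
\]
and by the lemma it does not depend on $y$. The sizes and entries of all four matrices are arbitrary. Evaluation on superdiagonal matrices therefore gives $m_{pqs}=0$ for $q>0$.

Now take $m=n$ and $\beta'=1$, and define $(ab)(\alpha')=Z'\in\fh_n$. This field has the expansion $\sum m_{p0s}(x^{[p]},\alpha',x^{[s]})$. So it is equivariant near $0$, and hence everywhere. Thus $ab\in\cA(\Omega)$, and the first sum in (\ref{two}) is the expansion of $(ab)(\alpha\beta)$. Interchanging the two fields shows that the second sum is the expansion of $-(ba)(\beta\alpha)$. This proves (\ref{br}).

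The remaining assertions follow from uniqueness of word expansions, by comparing terms in which the scalar matrices occur in a given order. This gives uniqueness of the product. The terms containing $\alpha,\beta,\gamma$ in this order in the Jacobi identity for $a(\alpha),b(\beta),c(\gamma)$ give $(ab)c=a(bc)$. Differentiating unitary equivariance gives $[1(\alpha),a(\beta)]=a(\alpha\beta)-a(\beta\alpha)$, so $1a=a1=a$. Applying $\sigma$ to (\ref{br}) gives $(ab)\sh=b\sh a\sh$.
\end{proof}

An isomorphism of nc domains induces a $\sharp$-isomorphism of these algebras. For $p\in\Omega_1$ put $\ev_p(a)=a(1;p)\in E$ and $\cP_p=\ker\ev_p$.

\begin{lem}\label{jet}
The algebra $\cA(\Omega)$ is finite dimensional, and $a(\alpha;p)=\alpha\otimes\ev_p(a)$ at every level. The space $\cP_p$ is a unital subalgebra. A skew element of $\cP_p$ with real spectrum is zero.
\end{lem}
\begin{proof}
Take $p=0$. The word expansion begins
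\begin{equation}\label{lin}
a(\alpha;x)=\alpha\otimes\ev_0(a)+\alpha\,\lambda_a(x)-\rho_a(x)\,\alpha+\cdots,
\end{equation}
where $\lambda_a,\rho_a\in\operatorname{End}(E)$ are applied entrywise. By (C1), a skew element $a$ is determined by $\ev_0(a)$, $\lambda_a$ and $\rho_a$. So the dimension is finite.

The bracket of two fields vanishing at $0$ vanishes there, and its linear part is the commutator of their linear parts. By (\ref{br}), $\cP_0$ is a subalgebra on which $\lambda_{ab}=\lambda_a\lambda_b$ and $\rho_{ab}=\rho_b\rho_a$. Also $\lambda_1=\rho_1=\mathrm{id}$.

Let $k\in\cP_0$ be skew with real spectrum. Then $\lambda_k$ and $\rho_k$ have real spectrum. The field $k(\be_{11})\in\fg_2$ vanishes at $0$, so its linear part is skew-adjoint for the Bergman metric. This linear part acts on $\be_{12}\otimes E$ by $\lambda_k$ and on $\be_{21}\otimes E$ by $-\rho_k$. Hence $\lambda_k=\rho_k=0$, and $k=0$.
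\end{proof}

\begin{prop}\label{onto}
If $\Omega_N$ is homogeneous for infinitely many $N$, then $\ev_p$ maps $\fu(\cA(\Omega))$ onto $E$.
\end{prop}
\begin{proof}
Take $p=0$, fix $v\in E$, and let $\Omega_N$ be homogeneous. Evaluation at $0$ is a $U(N)$-equivariant surjection $\fg_N\to M_N(E)$. By averaging, it has an equivariant real linear right inverse. Compose this with $\alpha\mapsto\alpha\otimes v$ on skew-hermitian matrices, and complexify. We obtain a $U(N)$-equivariant linear map $Z:M_N\to\fh_N$, with $Z(\alpha)(0)=\alpha\otimes v$, which sends skew-hermitian matrices into $\fg_N$.

Let $n<N$, $\alpha\in M_n$ and $\gamma\in M_{N-n}$. Lemma~\ref{split} gives a component $Z(\alpha\oplus\gamma)'\in\fh_n$. It is unchanged when $\gamma$ is conjugated by a unitary, so it depends on $\gamma$ only through $\tr\gamma$. Define
\[
a(\alpha)=Z(\alpha\oplus\gamma)',\qquad\text{where }\tr\gamma=-\tr\alpha .
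\]
These maps are linear and commute with unitary conjugation. They send skew-hermitian matrices into $\fg_n$, and $a(1;0)=v$. Suppose $n+m<N$ and $\alpha\oplus\beta\oplus\gamma$ has trace zero. The upper left $n\times n$ block of $Z(\alpha\oplus\beta\oplus\gamma)$ at $x\oplus y\oplus0$ is $a(\alpha;x)$. It is also the first block of the block diagonal matrix $a(\alpha\oplus\beta;x\oplus y)$. Permuting the blocks identifies the second block with $a(\beta;y)$. So $a$ respects direct sums below level $N$.

For each $k$, the families with these properties on the levels $n\le k$ therefore form a nonempty finite dimensional real affine space. The images of the later spaces in any given one stabilize, so the inverse limit is nonempty. This gives $a=a\sh\in\cA(\Omega)$ with $\ev_0(a)=v$. Finally, the skew elements are $i$ times the self-adjoint ones.
\end{proof}

\section{Triangular form and the quiver}\label{s3}

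Throughout this section $\cA$ is a unital $\sharp$-subalgebra of $\cA(\Omega)$ which is {\bf transitive}. This means that $\ev_p$ maps $\fu(\cA)$ onto $E$ for one, and hence by (C1) for every, $p\in\Omega_1$. The spaces $\cP_p$ are now taken inside $\cA$.

\begin{lem}\label{iwa}
There are a point $o\in\Omega_1$, orthogonal idempotents $e_1,\dots,e_r$, $e_1\sh,\dots,e_r\sh$, $e_0$ with sum $1$, of which only $e_0$ may be zero, and a nilpotent $\sharp$-subalgebra $\cR$ stable under multiplication by these idempotents, with the following properties. Put
\[
f_k=e_k+e_k\sh,\quad h_k=e_k-e_k\sh,\quad \fa=\textstyle\sum\mathbb Rh_k,\quad \ft=\fa\oplus\fu(\cR).
\]
\begin{itemize}
\item[(a)] The $f_k$ and $e_0$ lie in $\cP_o$.
\item[(b)] The map $\ev_o:\ft\to E$ is bijective, so Theorem~\ref{ps} applies to $\ft$ and $\Omega_1$.
\item[(c)] $[\ft,\ft]=\fu(\cR)$ and $\fa=[\ft,\ft]^\perp$.
\end{itemize}
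\end{lem}
\begin{proof}
By Taft's theorem \cite{Taft}, the radical of $\cA$ has a $\sharp$-invariant semisimple complement. This is a direct sum of algebras of two kinds.

The first kind is $M_d$ with $a\sh=Ja^*J$. Here $J$ interchanges the $k$th and $(d+1-k)$th basis vectors for $k\le r'$, and is $1$ or $-1$ on the span of the others. We take the idempotents $\be_{kk}$, $k\le r'$, the C*-algebra $\{J\}'$, and the block strictly upper triangular matrices for the block sizes $1,\dots,1,d-2r',1,\dots,1$.

The second kind is $M_d\oplus M_d$ with $(a,b)\sh=(b^*,a^*)$. We take the idempotents $(\be_{kk},0)$, the C*-algebra $\{(a,a)\}$, and the pairs $(a,b)$ with $a$ strictly upper and $b$ strictly lower triangular.

Let $e_1,\dots,e_r$ be all the chosen idempotents and put $e_0=1-\sum f_k$. Let $\mathcal K$ be the sum of the chosen C*-algebras. It contains $e_0$ and the $f_k$. Let $\cR$ be the sum of the radical and the chosen nilpotent algebras. The Iwasawa decompositions of $\fu(p,q)$ and $\mathfrak{gl}_d(\C)$ give $\fu(\cA)=\fu(\mathcal K)\oplus\ft$.

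The derived algebra of $\fu(M_2(\mathcal K))$ is compact and semisimple, so it generates a compact group of automorphisms of $\Omega_2$. It contains $k\oplus(-k)$ for every $k\in\fu(\mathcal K)$. Restricting to $\Omega_1\times\Omega_1$, we see that the group generated by $\fu(\mathcal K)$ has relatively compact orbits in $\Omega_1$. By (C1) and (C3) it fixes a point $o$. This gives (a) and shows that $\ev_o(\ft)=E$. The elements of $\ft$ have real spectrum, so $\ft\cap\cP_o=0$ by Lemma~\ref{jet}. This proves (b).

Let $\fa'=[\ft,\ft]^\perp$. Both $\fa'$ and the centralizer $\mathfrak c$ of $\fa$ in $\ft$ are Cartan subalgebras. Cartan subalgebras of a solvable Lie algebra are conjugate under $\exp\ad[\ft,\ft]$ \cite[VII, \S3]{Bou}. So $\fa'=\tau\mathfrak c\tau^{-1}$ for some $\tau\in\exp\fu(\cR)$. No nonzero element of $\fa'$ is ad-nilpotent, whence $\mathfrak c=\fa$ and $[\ft,\ft]=\fu(\cR)$. The element $\tau$ is unique, since $\fa$ is its own normalizer in $\ft$.

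The unitaries $\exp(itf_k)$ normalize $\ft$, centralize $\fa$, and act as automorphisms fixing $o$. They therefore normalize $\fa'$, and by uniqueness commute with $\tau$. Replacing $e_k$ by $\tau e_k\tau^{-1}$ changes neither $f_k$ nor $\ft$, and gives (c).
\end{proof}

Let $\cB$ be the span of $\cR$ and the idempotents of the lemma. It is a unital $\sharp$-algebra. Put $\cP=\cB\cap\cP_o$. For $Y\in\ft$,
\begin{equation}\label{jY}
jY\text{ is the unique element of $\ft$ with }jY-iY\in\cP .
\end{equation}

\begin{lem}\label{peirce}
After renumbering and interchanging some $e_k$ with $e_k\sh$, we have $\gamma_k(h_l)=\delta_{kl}$. With $e=e_1+\dots+e_r$,
\[
\cB=L\oplus L\sh\oplus\C e_0\oplus X\oplus X\sh\oplus S,\qquad L=e\cB e,\quad X=e\cB e_0,\quad S=e\cB e\sh .
\]
Moreover $L=\sum\C e_k\oplus N$ with $N=\bigoplus_{k<l}e_k\cR e_l$, and $\dim e_kSe_k\sh=1$.
\end{lem}
\begin{proof}
Let $(\eta_k)$ be the basis of $\fa^*$ dual to $(h_k)$. Since $f_k\in\cP$, the element $f_k(jh_k)f_k$ of $\ft$ has the property (\ref{jY}) for $Y=h_k$. So $jh_k\in f_k\cB f_k$, where the only possible weights are $0$ and $\pm2\eta_k$. On the other hand, $jh_k=-[h_k,U]$ is a nonzero sum of vectors of weights $2\gamma_l$. Hence $\pm\eta_k$ is one of the $\gamma_l$, which proves the first assertion.

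Now $\cR$ is the complexification of $[\ft,\ft]$, and $e_k\cR e_l$, $e_k\cR e_l\sh$, $e_k\cR e_0$ have the weights $\gamma_k-\gamma_l$, $\gamma_k+\gamma_l$, $\gamma_k$. The components of $e\sh\cR e$, $e_0\cR e$, $e\sh\cR e_0$ and $e_0\cR e_0$ have weights which Theorem~\ref{ps}(a) excludes. The rest follows from the same list of weights.
\end{proof}

Thus $\ft^0$ consists of the elements $a-a\sh$ with $a\in\sum\mathbb Re_k+N$. The space $\ft^1$ consists of the $x-x\sh$ with $x\in X$, and $\ft^2=\fu(S)$. Write $U_k=iu_k$ and $u=\sum u_k$. Then $u_k=u_k\sh$ spans $e_kSe_k\sh$.

\begin{lem}\label{pos}
{\rm(a)} $S=\sum\C u_k\oplus Nu\oplus uN\sh$, and $a\mapsto au$ is injective on $L$.

{\rm(b)} The spaces $X_+=X\cap\cP$ and $X_-=X\cap\cP\sh$ are left $L$-modules, with $X=X_+\oplus X_-$ and $X_+X_-\sh=0$. Moreover
\begin{equation}\label{P}
\cP=L(e+u)\oplus(e\sh-u)L\sh\oplus\C e_0\oplus X_+\oplus X_-\sh .
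\end{equation}

{\rm(c)} There is a hermitian functional $\varphi$ on $S$, vanishing on $Nu+uN\sh$, such that $\varphi(aua\sh)>0$ for $0\ne a\in L$ and $\pm\varphi(xx\sh)>0$ for $0\ne x\in X_\pm$.
\end{lem}
\begin{proof}
(a) The map $a-a\sh\mapsto[a-a\sh,U]=i(au+ua\sh)$ is a bijection of $\ft^0$ onto $\ft^2$, by Theorem~\ref{ps}(b). Since $Nu\subset\bigoplus_{k<l}e_kSe_l\sh$, this gives (a).

(b) Let $a-a\sh\in\ft^0$ and $Y=[a-a\sh,U]$. Then $jY=a-a\sh$, so (\ref{jY}) gives
\[
(a+au)-(a\sh-ua\sh)\in\cP .
\]
This also holds for $a=ie_k$, where the left side is $if_k$. Hence it holds for all $a\in L$. Replacing $a$ by $ia$ separates the two terms, so both lie in $\cP$. The identities $ax=(a+au)x$ and $x\sh a\sh=x\sh(a\sh-ua\sh)$, for $x\in X$, show that $X_\pm$ are modules. They meet in $0$ because $\ft\cap\cP=0$.

Let $Y=x-x\sh\in\ft^1$ and $jY=y-y\sh$. Then $jY-iY=(y-ix)-(y+ix)\sh$ lies in $\cP$. Multiplying by $e_0\in\cP$ on either side gives $y-ix\in X_+$ and $y+ix\in X_-$. Hence $X=X_+\oplus X_-$. For $x\in X_\pm$ we get $y=\mp ix$, and
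\begin{equation}\label{levi}
[jY,Y]=xy\sh-yx\sh=\pm2i\,xx\sh .
\end{equation}
The right side of (\ref{P}) is contained in $\cP$. Its codimension in $\cB$ is $\dim S+\dim X=\frac12\dim_{\mathbb R}\ft=g$, so equality holds. In particular $X_+X_-\sh\subset S\cap\cP=0$.

(c) Call $d=\sum d_ke_k$ unimodular if all $|d_k|=1$. Then $dud\sh=u$. So the cone of Theorem~\ref{ps}(c) is $iC_0$, where $C_0=\{aua\sh:a\text{ invertible in }L\}$. Choose a hermitian functional which is strictly positive on $\overline{C_0}\setminus\{0\}$, and average it over the maps $s\mapsto dsd\sh$ with $d$ unimodular. The result $\varphi$ is still strictly positive there, and it vanishes on $e_kSe_l\sh$ for $k\neq l$. The assertion about $X_\pm$ follows from (\ref{levi}).

By density of the invertible elements, $aua\sh\in\overline{C_0}$ for all $a\in L$. Suppose $aua\sh=0$. Then $u+t(au+ua\sh)=(e+ta)u(e+ta)\sh\in\overline{C_0}$ for all real $t$, so $au+ua\sh=0$. The same holds for $ia$. Thus $au=0$, and $a=0$.
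\end{proof}

\begin{prop}\label{quiver}
There are a marked quiver $Q$ and a surjective $\sharp$-homomorphism $\pi:\cB\to\cB_Q$ such that $\pi^{-1}(\cP_Q)=\cP$. It maps $L$, $X_\pm$ and $S$ bijectively onto the blocks $a$, $x_\pm$ and $s$ of $\cB_Q$.
\end{prop}
\begin{proof}
On the left $L$-module $L\oplus X_+\oplus X_-$ define an $S$-valued hermitian form by declaring the summands orthogonal and setting
\[
\langle y,y'\rangle=yuy'^{\sharp}\ \text{ on }L,\qquad \langle y,y'\rangle=\pm yy'^{\sharp}\ \text{ on }X_\pm .
\]
Then $\langle ay,by'\rangle=a\langle y,y'\rangle b\sh$ for $a,b\in L$. By Lemma~\ref{pos}(c), $\varphi\langle\cdot,\cdot\rangle$ is an inner product.

Put $W_l=Ne_l$ for $1\le l\le r$, and $W_\pm=X_\pm$. Let $W$ be the sum of these submodules. They are mutually orthogonal for the $S$-valued form, and the spaces $e_kW_l$ are mutually orthogonal for the inner product. So the orthogonal complement $Z$ of $NW$ in $W$ is the direct sum of the spaces $Z_{kl}=Z\cap e_kW_l$.

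Let $y,y'\in Z$, and write $\langle y,y'\rangle=d+bu+uc\sh$ with $d\in\sum\C u_k$ and $b,c\in N$. Since $cy$ and $by'$ lie in $NW$,
\[
0=\varphi\langle cy,y'\rangle=\varphi(cuc\sh),\qquad 0=\varphi\langle y,by'\rangle=\varphi(bub\sh).
\]
Thus $b=c=0$. It follows that the $Z_{kl}$ are mutually orthogonal for the $S$-valued form, and that on $Z_{kl}$ this form is an inner product times $u_k$. Choose a basis of each $Z_{kl}$ with $\langle y,y'\rangle=\delta_{yy'}u_k$. Let $Q$ be the marked quiver whose arrows from $k$ to $l$ are these basis vectors. For inner $l$ there are such arrows only if $k<l$, so $Q$ has no oriented cycles.

Identify a path with the product of its arrows in $\cB$, and the trivial path at $k$ with $e_k$. Since $W=Z+NW$, $N\subset W$ and $N$ is nilpotent, the paths span $L\oplus X$. Cancelling last arrows one at a time gives
\[
\langle\mu,\nu\rangle=\begin{cases}\lambda u&\text{if }\mu=\lambda\nu,\\ u\lambda\sh&\text{if }\nu=\lambda\mu,\\0&\text{otherwise.}\end{cases}
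\]
Hence the paths are orthogonal and nonzero, and form a basis.

Let $\pi$ send each path $\mu$ to $T_\mu$ in the block $a$ or $x_\pm$. For $\mu\in L$, let it send $\mu u$ to $T_\mu$ in the block $s$. Let it send $e_0$ to the element with $\lambda=1$ and all other entries zero, and extend it so as to commute with $\sharp$. This is consistent by Lemmas~\ref{peirce} and \ref{pos}(a). Apart from products with $e_0$, the only nonzero products of the summands of $\cB$ are $LL$, $LX$, $LS$, $XX\sh$ and their adjoints. They are respected by $\pi$, because the last display agrees with (\ref{ck}) and $X_+X_-\sh=0$. The kernel of $\pi$ lies in $\C e_0$, and (\ref{P}) gives $\pi^{-1}(\cP_Q)=\cP$.
\end{proof}

\section{Main results}\label{s4}

\begin{thm}\label{main}
Let $\Omega$ be an nc domain over $\C^g$, and suppose that $\Omega_n$ is homogeneous for infinitely many $n$. Then $\Omega$ is isomorphic to $D^Q$ for a marked quiver $Q$, which is unique up to isomorphism. Conversely, every level of every $D^Q$ is homogeneous.
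\end{thm}
\begin{proof}
The converse is Proposition~\ref{model}. By Proposition~\ref{onto}, section~\ref{s3} applies to $\cA=\cA(\Omega)$. Let $G_n$ be the simply connected Lie group with Lie algebra $\fu(M_n(\cB))$. It acts on $\Omega_n$ by Proposition~\ref{alg}, and on $D_n^Q$ through $\pi$.

Evaluation at $o$, respectively at $(1,0,0)$, identifies both tangent spaces with the complex space $M_n(\cB/\cP)$. Since $\fu(\cB)$ maps onto $\cB/\cP$, the Lie algebra of $G_n$ maps onto $M_n(\cB/\cP)$. So both actions are transitive and have the same isotropy algebra. Both domains are simply connected by (C3), so the isotropy groups are connected and hence equal.

We obtain a $G_n$-equivariant diffeomorphism $\psi_n:D_n^Q\to\Omega_n$ taking $(1,0,0)$ to $o$. Its differential is complex linear at that point, and hence everywhere. It commutes with unitary conjugations, since these are generated on both sides by $\fu(n)\otimes1$. It commutes with direct sums, since $G_n\times G_m$ acts transitively and compatibly on the block diagonal points of both sides. By Lemma~\ref{free}, $\psi$ is an isomorphism.

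For uniqueness, we first place $\cB_Q$ inside $\cA(D^Q)$. In $\cB_Q$ let $e_k$, $u_k$ and $e_0$ denote the images under $\pi$ of the elements so named; thus $e_k$ and $u_k$ are the trivial path at $k$ in the blocks $a$ and $s$. By Proposition~\ref{model} and (\ref{br}), there is a $\sharp$-homomorphism $\cB_Q\to\cA(D^Q)$. Its kernel is an ideal contained in $\cP_Q\cap\cP_Q\sh$, which is the span of $e_0$ and the $f_k$. This span contains no nonzero ideal, so the homomorphism is injective.

Let $\ft_Q$ consist of the skew elements of $\cB_Q$ with real spectrum. It is a solvable Lie algebra, triangular over $\mathbb R$ in the regular representation, and together with $1$ it generates $\cB_Q$. Evaluation maps it onto $E_Q$. By Lemma~\ref{jet}, evaluation is injective on every triangular subalgebra of $\fu(\cA(D^Q))$. So $\ft_Q$ is a maximal one.

Now let $D^Q$ and $D^{Q'}$ be isomorphic, and identify them and their algebras. The maximal connected triangular subgroups of a real linear Lie group are conjugate \cite{Vin61}. So after conjugating by a unitary of the identity component, which acts on the domain by an automorphism, we may assume $\ft_Q=\ft_{Q'}$. The group of $\ft_Q$ is transitive on the first level, so we may also assume that the base points agree. Therefore the pairs $(\cB_Q,\cP_Q)$ and $(\cB_{Q'},\cP_{Q'})$ are $\sharp$-isomorphic.

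It remains to recover $Q$ from this pair. The $f_k$ are the minimal projections $f$ of $\cP_Q\cap\cP_Q\sh$ with $\dim f\cB_Qf=3$, and $e_0=1-\sum f_k$. The algebra $f_k\cP_Qf_k$ has two minimal idempotents, $p_k=e_k+u_k$ and $e_k\sh-u_k$. Only $p_k$ fixes the radical $\C u_k$ of $f_k\cB_Qf_k$ by left multiplication. By (\ref{P}), the numbers of paths from $k$ to $l$, to $+$ and to $-$ are
\[
\dim p_k\cP_Qp_l,\qquad\dim f_k\cP_Qe_0,\qquad\dim e_0\cP_Qf_k .
\]
If $A$ is the adjacency matrix of $Q$, these numbers determine $(1-A)^{-1}$, and hence $A$.
\end{proof}

We give two applications.

\begin{cor}\label{count}
Every nc domain over $\C^g$ with homogeneous levels is isomorphic to the interior of a free spectrahedron. For each $g$ there are finitely many such domains up to isomorphism. For $g=1,2,3,4$ there are $1,3,6,14$ of them.
\end{cor}
\begin{proof}
The first assertion is (\ref{lmi}). By (\ref{dim}), $g$ bounds the numbers of vertices and arrows. For $g\le4$, the only quiver with an arrow between inner vertices is $1\to2$, which has $g=4$. The others correspond to multisets of pairs $(p,q)$ of nonnegative integers with $\sum(1+p+q)=g$, and there are $1,3,6,13$ of these.
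\end{proof}

\begin{cor}\label{cones}
Let $V$ be a finite dimensional operator system. The open positive cone of every $M_n(V)$ is homogeneous under its linear automorphisms if and only if $V$ is completely order isomorphic to $S_Q$, for a quiver $Q$ with no arrow to $+$ or $-$. This quiver is unique up to isomorphism.
\end{cor}
\begin{proof}
The cones of $S_Q$ are homogeneous under the maps $s\mapsto asa^*$, by Proposition~\ref{model}. Uniqueness follows from Theorem~\ref{main}.

Suppose the cones of $V$ are homogeneous, and let $\Omega_n=\{z\in M_n(V):z+z^*>0\}$. Let $\cA\subset\cA(\Omega)$ consist of those $a$ for which each $a(\alpha)$ is a complex combination of complete affine fields. The affine automorphisms of $\Omega_n$ are transitive, and affine fields are preserved by brackets and by Lemma~\ref{split}. So the proofs of Propositions~\ref{alg} and \ref{onto} show that $\cA$ is a transitive $\sharp$-subalgebra.

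The translations $(\alpha;z)\mapsto\alpha\otimes s$, $s\in V$, form a $\sharp$-ideal $I\cong V$ with $I^2=0$. The quotient $\cA/I$ is described faithfully by the linear parts $(\lambda_a,\rho_a)$ in (\ref{lin}). The element $p(\alpha;z)=\alpha z$ belongs to $\cA$, because the field $\alpha z+z\alpha^*$ is complete. It is a central idempotent modulo $I$, and $p+p\sh=1$. Hence only summands of the second kind occur in Lemma~\ref{iwa}. So $e_0=0$, and $Q$ has no arrow to $\pm$.

The ideal $I$ lies in the radical of $\cA$, hence in $\cB$. If $a\in I\cap L$, then $aua\sh\in I^2=0$, so $a=0$. Therefore $I\subset S$, and $I=S$ by dimension. The isomorphism $\psi$ constructed from $\cB$ in Theorem~\ref{main} thus intertwines translations by skew-hermitian matrices. Being holomorphic, $\psi_n$ differs by a constant from the amplification of a $*$-preserving linear bijection $S_Q\to V$. This bijection carries the positive cone onto the positive cone at every level.
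\end{proof}

For symmetric domains no restriction on the dimension is needed. The next theorem extends the characterization of \cite{NR}, which enters in the last step of the proof, from operator space balls to all nc domains.

\begin{thm}\label{sym}
Let $\Omega$ be an nc domain over a complex Banach space $E$. Then every $\Omega_n$ is symmetric if and only if $\Omega$ is isomorphic to the sequence of open unit balls of the spaces $M_n(T)$, for some TRO $T$.
\end{thm}
\begin{proof}
The balls of a TRO are symmetric. Conversely, let all $\Omega_n$ be symmetric and let $0\in\Omega_1$. By \cite{Kaup}, there are an equivalent norm making $M_n(E)$ a JB*-triple and a biholomorphic map $\psi_n$ of its open unit ball onto $\Omega_n$, with $\psi_n(0)=0$ and $\psi_n'(0)=\mathrm{id}$. A biholomorphic map between balls which fixes $0$ is linear, so the norm and the normalized map are unique.

By this uniqueness, the norms are invariant under unitary conjugation and the $\psi_n$ commute with it. Taking fixed points of conjugation by $1_n\oplus(-1_m)$, we see that $\psi_{n+m}$ maps the block diagonal part of the ball onto $\Omega_n\times\Omega_m$. Uniqueness now gives
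\[
\|x\oplus y\|=\max(\|x\|,\|y\|),\qquad\psi(x\oplus y)=\psi(x)\oplus\psi(y).
\]
By Lemma~\ref{free}, $\psi$ is an isomorphism.

Surjective linear isometries of JB*-triples are the same as triple isomorphisms \cite{Kaup}. So the triple products commute with unitary conjugation, and the block diagonal matrices form a subtriple with the componentwise product. Regard $\{x,y,z\}$ as a cubic polynomial in $(x,y^*,z)\in M_n(E\oplus\overline E\oplus E)$. Lemma~\ref{words} gives
\[
\{\alpha\otimes a,\beta\otimes b,\gamma\otimes c\}=\sum_w w(\alpha,\beta^*,\gamma)\otimes m_w(a,b,c),
\]
where $w$ runs over the six orderings of a product of three matrices.

Let $x=\be_{11}\otimes a$ and $y=\be_{22}\otimes b$. Then $\{x,x,y\}=0$. In a JB*-triple this implies $\{x,y,z\}=0$ for all $z$ \cite[Lemma 1]{Bur}. Taking $\gamma=\be_{21}$ shows that the coefficient of $\beta^*\gamma\alpha$ vanishes. Taking $\gamma=\be_{12}$ does the same for $\alpha\gamma\beta^*$. By symmetry in the outer variables, the coefficients of $\beta^*\alpha\gamma$ and $\gamma\alpha\beta^*$ vanish as well.

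Only $\alpha\beta^*\gamma$ and $\gamma\beta^*\alpha$ remain. Hence $x\mapsto uxv$ is a triple automorphism, and so an isometry, for all $u,v\in U(n)$. Scalar contractions are convex combinations of unitaries, so the norms satisfy Ruan's axioms \cite{Ruan}. Thus $E$ is an operator space all of whose matrix balls are bounded symmetric domains. By the main theorem of \cite{NR}, it is completely isometric to a TRO.
\end{proof}

\begin{cor}\label{cartan}
All levels of $D^Q$ are symmetric if and only if each connected component of the inner part of $Q$ is a chain $k_1\to\dots\to k_d$ of single arrows, whose arrows to marked vertices all start at $k_d$ and all end at the same vertex. Thus homogeneous nc domains are symmetric for $g\le2$. For $g=3$ there is exactly one exception, namely
\[
\{(z,v,w)\in M_n^3:\ z+z^*>vv^*+w^*w\}.
\]
\end{cor}
\begin{proof}
Consider a chain of $d$ vertices with $p$ arrows from the last one to $-$. Restriction to the paths starting at the first vertex identifies $S_Q$ with $M_d$ and $X_Q^-$ with $M_{d,p}$. The other starting vertices give compressions of the same inequality. The Cayley transform $(z,v)\mapsto(z+1)^{-1}[\,z-1\ \ \sqrt2\,v\,]$ then identifies $D^Q$ with the matrix balls of $M_{d,d+p}$. Arrows to $+$ give $M_{d+p,d}$ in the same way, and several components give the product.

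Every finite dimensional TRO is a direct sum of rectangular matrix spaces. The first assertion now follows from Theorem~\ref{sym} and the uniqueness in Theorem~\ref{main}. The others follow from the list in the proof of Corollary~\ref{count}.
\end{proof}

\begin{rem}
{\rm The first level of the exceptional domain above is biholomorphic to the Euclidean ball of $\C^3$, so its lack of symmetry appears only on matrices. On the other hand, some classical symmetric domains admit no homogeneous quantization at all. For $g=3$ the six first levels are products of Euclidean balls, so the ball of symmetric $2\times2$ matrices does not occur.

Finite dimensionality enters Theorem~\ref{main} through Proposition~\ref{onto}, the Wedderburn decomposition and Theorem~\ref{ps}. We do not know whether a homogeneous nc domain over an infinite dimensional Banach space must be isomorphic to a matrix convex one when it is not symmetric.}
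\end{rem}

\end{document}
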